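\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\at}{{\rm at}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\ky}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ew}{{\textstyle\bigwedge}}

\begin{document}

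\title{Fourier--Mukai partners of Kummer stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension at least three over an algebraically closed field of characteristic different from two. We prove that the orbifolds derived equivalent to the Kummer stack $[A/\pm1]$ are exactly the Kummer stacks of the Fourier--Mukai partners of $A$. Over the complex numbers we obtain the same classification with arbitrary Brauer classes on both sides. In both cases we determine how the equivalences act on the even cohomology of the abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field $k$ with $\mathrm{char}\,k\ne2$, and let $G$ be the group generated by $\iota:a\mapsto-a$. The \emph{Kummer stack} of $A$ is $\K(A):=[A/G]$. It is an \emph{orbifold}, by which we mean a smooth, proper, connected, tame Deligne--Mumford stack with trivial generic stabilizer and projective coarse space.

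Stellari \cite[Thm.\ 1.1]{St} proved over $\CC$ that
\begin{itemize}
\item[(A)] \emph{if $\Db(A_1)\cong\Db(A_2)$, then $\Db(\K(A_1))\cong\Db(\K(A_2))$.}
\end{itemize}
In the other direction he obtained an isomorphism of rational Hodge structures between the even cohomology groups. The converse of (A) holds for surfaces by Hosono, Lian, Oguiso and Yau \cite{HLOY}. It holds for odd $g$ by Krug and Sosna \cite{KS}, because $A$ is then the canonical cover of $\K(A)$. Li and Zou \cite{LZ} extended (A) and these two converses to odd characteristic. For even $g$ the canonical bundle of $\K(A)$ is trivial, and the covering argument is not available.

These results compare two stacks which are already known to be Kummer stacks. Our first theorem finds all the partners of $\K(A)$, for both parities of $g$.

\begin{thm}\label{thm:main}
Let $A$ be an abelian variety of dimension $g\ge3$ and let $\ky$ be an orbifold over $k$. The following conditions are equivalent:
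\begin{itemize}
\item[(i)] $\Db(\ky)\cong\Db(\K(A))$;
\item[(ii)] $\ky\cong\K(A')$ for an abelian variety $A'$ with $\Db(A')\cong\Db(A)$.
\end{itemize}
\end{thm}

Over $\CC$ pull-back identifies $\Br(\K(A))$ with $\Br(A)$ (Section \ref{subsec:Br}), and the classification extends to twisted sheaves.

\begin{thm}\label{thm:tw}
Let $k=\CC$, let $A$ and $\ky$ be as above, and let $\alpha\in\Br(A)$ and $\beta\in\Br(\ky)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] there is a Fourier--Mukai equivalence $\Db(\ky,\beta)\cong\Db(\K(A),\alpha)$;
\item[(ii)] $(\ky,\beta)\cong(\K(A'),\alpha')$ for a twisted abelian variety $(A',\alpha')$ such that $\Db(A',\alpha')\cong\Db(A,\alpha)$.
\end{itemize}
\end{thm}

Both theorems fail for $g=2$, where the Kummer K3 surface is a partner of $\K(A)$ \cite{BKR}. In that dimension even the twisted converse of (A) is false \cite[Rem.\ 4.4]{St}.

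The equivalence between the abelian varieties comes from a more precise statement. The kernel of a functor $\Phi$ between Kummer stacks is a linearized complex $P$ on $A_1\times A_2$. We put
\[
\Phi^H:H^{2*}(A_1)\longrightarrow H^{2*}(A_2),\qquad x\longmapsto\tfrac12\,p_{2*}(\ch(P)\cdot p_1^*x),
\]
using rational cohomology over $\CC$ and $\ell$-adic cohomology otherwise.

\begin{thm}\label{thm:coh}
Let $g\ge3$ and let $\Phi:\Db(\K(A_1),\alpha_1)\to\Db(\K(A_2),\alpha_2)$ be a Fourier--Mukai equivalence, where the $\alpha_i$ are trivial unless $k=\CC$. Then there is an equivalence $\Psi:\Db(A_1,\alpha_1)\to\Db(A_2,\alpha_2)$ whose cohomological transform restricts to $\Phi^H$ on $H^{2*}(A_1)$.
\end{thm}

In particular $\Phi^H$ is never the involution acting by $(-1)^j$ on $H^{2j}$. This is the analogue of the orientation theorem of Huybrechts, Macr\`i and Stellari for K3 surfaces \cite{HMS}, and it is needed to distinguish $\alpha$ from $\alpha^{-1}$ in Theorem \ref{thm:tw}. For even $g$ we do not prove the stronger assertion that $\Phi$ itself lifts to the abelian varieties.

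In Section \ref{sec:partners} we show that every partner is a Kummer stack. Section \ref{sec:C} treats the complex case. It uses the spinor description of cohomology of \cite{GLO}, and Taelman's idea \cite{Ta} that equivalences respect the Lie algebra generated by $\HH^2$ and its conjugate. To control the orientation we deform the kernel, as in \cite{HMS}, but along noncommutative tori (cf.\ \cite{BBP,To}). Section \ref{sec:p} deals with positive characteristic by adapting the lifting strategy of Lieblich and Olsson \cite{LO1}.

\section{Derived categories of abelian varieties and Kummer stacks}

This section collects the tools used later. From now on $g\ge3$ and all equivalences are of Fourier--Mukai type. For untwisted orbifolds this is automatic \cite{Ka,Pe}. In characteristic zero we take $k=\CC$, as the Lefschetz principle allows. Twists occur only in that case.

An object of $\Db(\K(A))$ is a $G$-linearized complex on $A$. The symbols $\rk$, $\ch$ and $\chi_A$ refer to the underlying complex, while $\Ext$ and $\chi$ are computed on the stack. We write $\ko_y$ for a skyscraper sheaf, and on an orbifold $y$ always denotes a point with trivial stabilizer.

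\subsection{Brauer classes and lattices}\label{subsec:Br}
Let $A=W/\Gamma$ be a complex abelian variety, and regard $B\in H^2(A,\QQ)$ as an alternating form on $\Gamma$. The cocycle $\exp(\pi iB(\gamma,\gamma'))$ extends to $\Gamma\rtimes G$ and defines Brauer classes on $A$ and on $\K(A)$. Twisted sheaves are coherent analytic sheaves on $W$ with a projective action of $\Gamma$, or of $\Gamma\rtimes G$, with this cocycle. We write $\Db(A,B)$ and $\Db(\K(A),B)$ for their derived categories.

Every class in $\Br(A)$ arises in this way, so $\Br(\K(A))\to\Br(A)$ is surjective. It is injective by the Hochschild--Serre spectral sequence, because $H^2(G,\CC^*)$, $H^1(G,\Pic^0(A))$ and $H^1(G,\NS(A))$ vanish.

A twisted sheaf becomes an ordinary sheaf on $W/n\Gamma$ for suitable $n$. This defines its Chern character in $H^{2*}(A,\QQ)$. The functions $\exp(\pi iB(\gamma,w))$ define a $G$-linearized twisted $C^\infty$ line bundle, and we fix signs so that its Chern character is $e^B$. Every topological line bundle on $A$ admits a linearization. Hence the Chern characters of the linearized twisted $C^\infty$ line bundles span the lattice
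\[
S(A,B):=e^BH^{2*}(A,\ZZ).
\]
Let $H^1$ and $H_1$ act on $H^*(A)$ by product and by contraction, and set
\[
\Lambda=\Lambda(A,B):=e^B\big(H^1(A,\ZZ)\oplus H_1(A,\ZZ)\big)e^{-B}.
\]
This is a lattice of operators, with quadratic form $v\mapsto v^2$. Its Hodge structure is $\Lambda_\CC=V\oplus\overline V$, where
\[
V:=H^1(A,\ko_A)\oplus H^0(A,T_A).
\]
The Lie algebra $\ew^2\Lambda_\CC\cong\mathfrak{so}(\Lambda_\CC)$ acts by $v\wedge w\mapsto\frac12(vw-wv)$. It is generated by $\ew^2V$ and $\ew^2\overline V$, and $H^{2*}(A,\CC)$ is a half-spin representation, hence irreducible and faithful.

\subsection{Hochschild cohomology}
The algebra $\HH^*=\Ext^*(\ko_\Delta,\ko_\Delta)$ is a derived invariant, compatibly with the homomorphisms $c_E:\HH^*\to\Ext^*(E,E)$. In every characteristic, the K\"unneth formula gives $\HH^*(A)=\ew^*V$. Passing to $W/n\Gamma$ shows that a twist does not change this.

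Let $G$ act on a smooth projective $g$-fold $Z$ with $N$ fixed points, $N<\infty$. The graph of the involution is transversal to the diagonal, so
\begin{equation}\label{eq:HH}
\HH^*([Z/G])=\HH^*(Z)^G\oplus k^{\epsilon N}[-g],
\end{equation}
where $\epsilon=1$ for even $g$ and $\epsilon=0$ for odd $g$. With a twist, or with coefficients in a power of the canonical bundle, the second summand still lies in degree $g$. In particular $\HH^1(\K(A),B)=0$ and $\HH^2(\K(A),B)=\ew^2V$.

Over $\CC$, the suitably normalized Atiyah class of $F\in\Db(A,B)$ is $\at_F=\sum dz_j\otimes c_F(\partial/\partial z_j)$, and $\ch(F)=\tr\exp(\at_F)$. Contracting $\exp(\at_F)$ with a vector field $v$ multiplies it by $c_F(v)$, and the trace is $H^*(\ko_A)$-linear. Thus, for $u\in\ew^*V$ and an endomorphism $e$ of $F$,
\begin{equation}\label{eq:at}
u\cdot\tr(e\exp(\at_F))=\tr(e\,c_F(u)\exp(\at_F)).
\end{equation}
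In particular, $c_F(u)=0$ implies $u\cdot\ch(F)=0$ (compare \cite{BF,Ma}).

\begin{lem}\label{lem:lin}
If $0\neq x\in\ew^gV$, then $\dim(\ew^2V\cdot x)\ge\binom g2$. Over $\CC$ the same holds for $0\ne x\in\bigoplus_jH^{j,j}(A)$.
\end{lem}

\begin{proof}
Order the monomials in a basis of $V$ lexicographically, and let $v_I$ be the leading monomial of $x$. The elements $v_iv_jx$ with $i<j$ outside $I$ have distinct leading monomials. For the second claim, note that $H^*(A,\CC)$ is free over $\ew^*V$ on a generator of $H^{g,0}$, and that $\bigoplus H^{j,j}=\ew^gV\cdot H^{g,0}$.
\end{proof}

\subsection{The Lefschetz formula}
Let $Z$ be as above, let $G$ act trivially on a smooth projective variety $T$, and let $F$ be a linearized complex on $Z\times T$. For $a\in Z^G$, decompose the derived restriction to $\{a\}\times T$ into eigenspaces $F_a^\pm$, and put $\tau_a(F):=\ch(F_a^+)-\ch(F_a^-)$. The Lefschetz formula \cite{BFQ} reads
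\begin{equation}\label{eq:Lef}
2\,\ch\big(({\bf R}p_{T*}F)^G\big)=\ch({\bf R}p_{T*}F)+2^{-g}\sum_{a\in Z^G}\tau_a(F).
\end{equation}
Over $\CC$ it also holds in topological K-theory \cite{AS}. For twisted complexes we define $\tau_a$ by fixing a lift of order two of the stabilizer of $a$. When $T$ is a point the $\tau_a$ are integers, and on $\K(A)$ we get
\begin{equation}\label{eq:chi}
\chi(E,F)=\tfrac12\chi_A(E,F)+2^{-g-1}\sum_{a\in A[2]}\tau_a(E)\tau_a(F).
\end{equation}
Suppose that $\Phi$ is a functor between Kummer stacks whose kernel satisfies $\tau_a(P)=0$ for all $a\in A_1[2]$. Since $\tau_a$ is multiplicative, \eqref{eq:Lef} gives, for all $E$ and $\Phi'$,
\begin{equation}\label{eq:funct}
\ch(\Phi(E))=\Phi^H(\ch(E)),\qquad(\Phi\circ\Phi')^H=\Phi^H\circ\Phi'^H.
\end{equation}

\subsection{Equivalences coming from abelian varieties}
The points $\xi$ of $\mathbb A:=A\times\widehat A$ act on $\Db(A)$ by translations and tensor products, denoted $T_\xi$. For $\Db(A,B)$ the same role is played by $\mathbb A:=\Lambda_{\mathbb R}/\Lambda(A,B)$.

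\begin{thm}\label{thm:OP}
{\bf(\cite{Or}, \cite[Thm.\ 4.3]{Po}, \cite[Thms.\ 1.1, 1.3]{LLT}.)}
An equivalence $\Psi:\Db(A_1,B_1)\to\Db(A_2,B_2)$ induces an isomorphism $f:\mathbb A_1\to\mathbb A_2$ with $\Psi T_\xi\cong T_{f(\xi)}\Psi$. This isomorphism determines $\Psi$ up to shifts and the functors $T_\xi$. Over $\CC$, the isomorphisms which occur are exactly those given by Hodge isometries $\Lambda(A_1,B_1)\to\Lambda(A_2,B_2)$.
\end{thm}

The uniqueness assertion is insensitive to the twist. An autoequivalence commuting with all $T_\xi$ sends skyscrapers to $\Pic^0$-invariant objects, hence to shifted skyscrapers, and the commutation then makes it a shift of some $T_\xi$.

Over $\CC$, differentiate the relation in the theorem, apply \eqref{eq:at} to the kernel and take complex conjugates. As in \cite{GLO}, the cohomological transform $\Psi^H$ then satisfies
\begin{equation}\label{eq:Cl}
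\Psi^H\circ v=f(v)\circ\Psi^H\qquad(v\in\Lambda(A_1,B_1)).
\end{equation}
The next statement is Stellari's argument for (A). See \cite[Props.\ 4.3, 4.4]{CLZ} for twisted surfaces.

\begin{prop}\label{prop:std}
For every $\Psi$ as in Theorem \ref{thm:OP} there is an equivalence $\Phi:\Db(\K(A_1),B_1)\to\Db(\K(A_2),B_2)$ which satisfies \eqref{eq:funct} and has $\Phi^H=\Psi^H|_{H^{2*}}$.
\end{prop}

\begin{proof}
The functors $\Psi$ and $\iota^*\Psi\iota^*$ induce the same $f$, so $\iota^*\Psi\iota^*\cong T_\xi\Psi[n]$. Conjugating again gives $n=0$. If $2\zeta=\xi$, the kernel $Q$ of $T_\zeta\Psi$ is invariant under $\iota\times\iota$. It is simple and $H^2(G,k^*)=0$, so it admits a linearization. By \cite{Pl} (see also \cite[Sect.\ 3]{LZ}), $P=Q\oplus(\iota\times\mathrm{id})^*Q$ is then the kernel of an equivalence of the equivariant categories. Clearly $\tau_a(P)=0$ and $\Phi^H=\Psi^H|_{H^{2*}}$.
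\end{proof}

We call the equivalences so obtained \emph{standard}.

\section{The partners are Kummer stacks}\label{sec:partners}

In this section $\Phi:\Db(\ky,\beta)\to\Db(\K(A),\alpha)$ is an equivalence. Comparing Serre functors gives $\dim\ky=g$ and $\omega_\ky^2\cong\ko_\ky$. We first produce many bivector fields on $\ky$, and then use them to prove the following.

\begin{prop}\label{prop:partner}
The orbifold $\ky$ is the Kummer stack of an abelian variety.
\end{prop}

In characteristic $p$ we use the deformation theory and the existence theorem for complexes \cite[Sect.\ 3]{Li}. They apply equivariantly because $p\ne2$. We also use that $A$ lifts to a projective abelian scheme over a complete discrete valuation ring of characteristic zero \cite{NO}.

\subsection{Images of points}

\begin{lem}\label{lem:nonzero}
If $E=\Phi(\ko_y)$, then $\chi_A(F,E)\ne0$ for some $F$. In particular $\ch(E)\neq0$.
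\end{lem}

\begin{proof}
Otherwise \eqref{eq:chi} and $\chi(E,E)=0$ give $\tau_a(E)=0$ for all $a$. Then $\rk(\Phi^{-1}F)=\chi(F,E)=0$ for all $F$, which is absurd.
\end{proof}

\begin{lem}\label{lem:surj}
The map $c_{\ko_y}:\HH^2(\ky,\beta)\to\Ext^2(\ko_y,\ko_y)=\ew^2T_y\ky$ is surjective.
\end{lem}

\begin{proof}
We must show that the rank is at least $\binom g2$. Over $\CC$ this follows from \eqref{eq:at} and Lemmas \ref{lem:lin} and \ref{lem:nonzero}. Assume then that $\mathrm{char}\,k=p$.

We claim that $H^2(\ko_\ky)\neq0$. Suppose not, and let $L$ be a line bundle on $\ky$. The object $\Phi(L)$ has no $\Ext^2$, so it lifts to characteristic zero, where it still has no $\Ext^2$. By \eqref{eq:at} and Lemma \ref{lem:lin}, $\ch(\Phi(L))=0$. Now \eqref{eq:chi} and the Cauchy--Schwarz inequality give $\chi(\ko_\ky,L)\le\chi(\ko_\ky,\ko_\ky)$ for all $L$. This fails for high powers of an ample bundle from the coarse space.

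By Serre duality there are $\eta\in H^2(\ko_\ky)$ and $\eta'\in H^{g-2}(\omega_\ky)$ with $\eta\eta'\ne0$. View them in the algebra $\bigoplus_n\Ext^*(\ko_\Delta,\Delta_*\omega^n)$, which $\Phi$ identifies with the corresponding algebra of $\K(A)$. Neither has degree $g$. So $\eta\in\ew^2V$, $\eta'\in\ew^{g-2}V$ and $0\ne\eta\eta'\in\ew^gV$. Choose $w\in\ew^gV\subset\Ext^g(\ko_\Delta,\Delta_*\omega)$ with $w\eta\eta'\neq0$.

The morphism $\eta\eta':\ko_\ky\to\omega_\ky[g]$ factors through $\ko_y$. Hence $w\eta\eta'$ factors through the action of $w$ on $\Delta_*\ko_y=\ko_y\boxtimes\ko_y$, and $c_{\ko_y}(w)\neq0$. The functional
\[
c_{\ko_y}:\ew^gV\longrightarrow\Ext^g(\ko_y,\ko_y\otimes\omega_\ky)\cong k
\]
is therefore the exterior product with some $0\ne x\in\ew^gV$. By multiplicativity, the kernel of $c_{\ko_y}$ on $\ew^2V$ annihilates $x$. Apply Lemma \ref{lem:lin}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:partner}}
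Let $U\to\ky$ be an affine \'etale chart trivializing $\beta$. The pull-back of $\ko_\Delta$ to $U\times U$ has $\ko_{\Delta_U}$ as a canonical direct summand. So a class in $\HH^2(\ky,\beta)$ gives an element of $\HH^2(U)=H^0(U,\ew^2T_U)$. These elements glue, as one checks on the dense open set where the stabilizers are trivial. The value at $y$ of the resulting bivector field is given by $c_{\ko_y}$.

By Lemma \ref{lem:surj}, $\ew^2T_\ky$ has $\binom g2$ sections which are independent at $y$. Their determinant is a non-zero section of a torsion line bundle, so it vanishes nowhere. Thus $\ew^2T_\ky$ is trivial.

Since $g\ge3$, the kernel of $\mathrm{GL}_g\to\mathrm{GL}(\ew^2k^g)$ is $\mu_2$. The trivialization defines a morphism from $\ky$ to $\mathrm{GL}(\ew^2k^g)/(\mathrm{GL}_g/\mu_2)$. This variety is affine \cite{Ri}, so the morphism is constant and the frame bundle of $\ky$ reduces to $\mu_2$. We obtain an \'etale double cover $Z\to\ky$ and a frame of $T_Z$ on which the covering involution $\sigma$ acts by $-1$.

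The stabilizers of an orbifold act faithfully on its tangent spaces. Hence $Z$ has trivial stabilizers, and it is projective because it is finite over the coarse space of $\ky$. If $Z$ were disconnected, $\ky$ would be a variety with trivial tangent bundle (an abelian variety if $k=\CC$), contradicting $\HH^1=0$. So $Z$ is a smooth projective variety, $\ky=[Z/\langle\sigma\rangle]$, and $\sigma$ has a finite number $N$ of fixed points.

It remains to show that $Z$ is abelian, for then $\sigma=\iota$ with a suitable origin. Over $\CC$ this follows from the triviality of $T_Z$. Assume that $\mathrm{char}\,k=p$.

The spectral sequence $H^i(\ew^jT_Z)\Rightarrow\HH^{i+j}(Z)$ is generated by the permanent cycles $H^*(\ko_Z)$ and $H^0(T_Z)$. Therefore
\[
\HH^*(Z)\cong H^*(\ko_Z)\otimes\ew^*H^0(T_Z)
\]
as graded representations of $\sigma$. An eigenvector in $H^i(\ko_Z)$ with eigenvalue $(-1)^{i+1}$ would give invariants in two different odd degrees. But $\HH^*(\ky)=\HH^*(\K(A))$ vanishes in odd degrees. So $\sigma$ acts on $H^i(\ko_Z)$ by $(-1)^i$.

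Put $a(t)=\sum h^i(\ko_Z)t^i$. By \eqref{eq:Lef} we have $N=2^ga(1)$, and then \eqref{eq:HH} gives $\dim\HH^*(\ky)=(2^{g-1}+\epsilon2^g)a(1)$. Comparing with $\K(A)$ we find $N=2^{2g}$. Using \eqref{eq:HH} again, the polynomial $(a(t)-(1+t)^g)(1+t)^g$ is odd. Its first factor is thus divisible by $t(1-t)^g$, and has degree at most $g$. Hence $a(t)=(1+t)^g$ and $h^1(\ko_Z)=g$.

The involution acts with opposite signs on $H^1(\ko_Z)$ and $H^2(\ko_Z)$, so all Bockstein operations on $H^1(\ko_Z)$ vanish. By \cite[Lect.\ 27]{Mum} the Picard scheme is reduced, and so $\dim\mathrm{Alb}(Z)=g$. The Albanese map is injective on global $1$-forms \cite{Ig}. As $\Omega_Z$ is trivial of rank $g$, this map is \'etale, and $Z$ is abelian by the Serre--Lang theorem.\qed

\section{Derived categories of twisted Kummer stacks}\label{sec:C}

Here we prove Theorem \ref{thm:coh} over $\CC$, and deduce Theorem \ref{thm:tw}. Let $\Phi:\Db(\K(A_1),B_1)\to\Db(\K(A_2),B_2)$ be an equivalence. Its kernel $P$ is a twisted $G^2$-linearized complex on $X:=A_1\times A_2$. We write $V_i$, $\Lambda_i$ and $S_i$ for the objects attached to $(A_i,B_i)$.

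\subsection{The action on cohomology}
Since $\Phi$ is an equivalence, the map
\[
c_P:\ew^2V_1\oplus\ew^2V_2\longrightarrow\Ext^2(P,P)
\]
is an isomorphism on each summand. Its kernel $\Theta$ is thus the graph of an isomorphism. The adjoint of an element of $\ew^2V_1$ for the Poincar\'e pairing is again in $\ew^2V_1$. Hence there is an isomorphism $\rho:\ew^2V_1\to\ew^2V_2$ such that any even class on $X$ killed by $\Theta$ induces a map $\phi$ on even cohomology with
\begin{equation}\label{eq:rho}
\phi\circ\eta=\rho(\eta)\circ\phi\qquad(\eta\in\ew^2V_1).
\end{equation}
By \eqref{eq:at} this applies to $\phi=\Phi^H$.

\begin{lem}\label{lem:int}
We have $\tau_a(P)=0$ for all $a\in A_1[2]$, and $\Phi^H$ maps $S_1$ isomorphically onto $S_2$.
\end{lem}

\begin{proof}
Let $e$ be the involution of $P_a$, so that $\tau_a(P)=\tr(e\exp(\at_{P_a}))$. For $v\in V_1$ let $\bar v\in\Ext^1_{A_2}(P_a,P_a)$ be the restriction of $c_P(v)$. These classes anticommute with $e$, with each other, and with $c_{P_a}(V_2)$. If $z$ is a product of $j$ elements of $c_{P_a}(V_2)$, the graded symmetry of the trace gives
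\[
\tr(e\bar v\bar wz)=-\tr(\bar ve\bar wz)=(-1)^j\tr(e\bar wz\bar v)=-\tr(e\bar v\bar wz).
\]
So this trace is zero. For $\eta\in\ew^2V_2$ the class $c_P(\eta)$ lies in $c_P(\ew^2V_1)$, so $c_{P_a}(\eta)$ is a sum of products $\bar v\bar w$. By \eqref{eq:at}, $\ew^2V_2$ kills $\tau_a(P)$, which therefore vanishes by Lemma \ref{lem:lin}.

By \eqref{eq:funct}, $\Phi^H$ has inverse $(\Phi^{-1})^H$. Let $L_i$ be linearized $B_i$-twisted $C^\infty$ line bundles. Then $P\otimes(L_1\boxtimes L_2^{-1})$ is an untwisted class in equivariant topological K-theory. By \eqref{eq:Lef}, $\Phi^H(\ch(L_1))\,\ch(L_2)^{-1}$ is the Chern character of a topological K-class on the torus $A_2$, so it is integral. Thus $\Phi^H(S_1)\subset S_2$. The same argument applies to $\Phi^{-1}$.
\end{proof}

\begin{prop}\label{prop:f}
There is an isometry $f:\Lambda_{1,\CC}\to\Lambda_{2,\CC}$ such that
\begin{equation}\label{eq:vw}
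\Phi^H\circ vw=f(v)f(w)\circ\Phi^H\qquad(v,w\in\Lambda_{1,\CC}).
\end{equation}
Either $f$ is a Hodge isometry $\Lambda_1\to\Lambda_2$, or $f=\sqrt{-1}f_0$ for a Hodge isomorphism $f_0:\Lambda_1\to\Lambda_2$ which changes the sign of the quadratic form.
\end{prop}

\begin{proof}
The map $\Phi^H$ is real. By \eqref{eq:rho} and its conjugate, conjugation by $\Phi^H$ maps $\mathfrak{so}(\Lambda_{1,\CC})$ onto $\mathfrak{so}(\Lambda_{2,\CC})$. As $4g>8$, this isomorphism is induced by an isometry $f$. This gives \eqref{eq:vw}, and $f(V_1)=V_2$ by \eqref{eq:rho}.

Let $v,w\in\Lambda_1$. We claim that $x:=f(v)\wedge f(w)$ lies in $\ew^2\Lambda_2$. The operator $f(v)f(w)$ preserves $S_2$, and after conjugating by $e^{B_2}$ we may take $B_2=0$. In dual integral bases $e_i$ of $H^1$ and $e_i^*$ of $H_1$, write
\[
f(v)f(w)=c+\sum_{i<j}a_{ij}e_ie_j+\sum_{i,j}b_{ij}e_ie_j^*+\sum_{i<j}c_{ij}e_i^*e_j^*.
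\]
The $a_{ij}$, $b_{ij}$ and $c_{ij}$ are the coordinates of $x$. Evaluating on $1$ and on the classes $e_ie_j$ shows that they are integers, except possibly the $b_{ii}$, and that $b_{ii}+b_{jj}\in\ZZ$ for $i\ne j$. If the claim fails, all $b_{ii}$ lie in $\frac12+\ZZ$. Then $2x$ is integral and non-degenerate modulo $2$, which is impossible for a decomposable tensor.

By symmetry, $\ew^2f$ is an isomorphism $\ew^2\Lambda_1\to\ew^2\Lambda_2$. So $f$ maps rational planes, and hence rational lines, to rational ones. Therefore $f=\lambda f_0$ with $\lambda\in\CC^*$ and $f_0$ integral and primitive. The elementary divisors of $f_0$ satisfy $\lambda^2d_id_j=\pm1$ for all $i\ne j$. They are thus all equal to $1$, and $\lambda^2=\pm1$.
\end{proof}

\subsection{Deforming the kernel}
To exclude the second case of Proposition \ref{prop:f}, we replace the complex $P$ by sheaves.

\begin{prop}\label{prop:sheaves}
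For every $\xi\in\Theta$ there are finitely many twisted $G^2$-linearized coherent sheaves $F^i$ on $X$ such that $c_{F^i}(\xi)=0$ and $\ch(P)=\sum(-1)^i\ch(F^i)$.
\end{prop}

\begin{proof}
Write $X=W/\Gamma$, and let $\kr=\bigoplus_{\gamma\in\Gamma}\ko(W)u_\gamma$ be the crossed product twisted by our cocycle. Taking sections over $W$ is an exact functor from twisted coherent sheaves to $\kr$-modules, and it is fully faithful on bounded derived categories. Indeed, this can be checked on vector bundles. Their sections over the Stein manifold $W$ are finitely generated projective $\ko(W)$-modules, and both Ext groups are then computed by the cohomology of $\Gamma$. We call the modules in the image coherent. They are closed under kernels and cokernels.

The space $V_X=V_1\oplus V_2$ acts on $\kr$ by commuting derivations $\partial_v$. A vector field differentiates the coefficients, and $\ell\in H^{0,1}(X)\subset\Hom(\Gamma,\CC)$ sends $hu_\gamma$ to $\ell(\gamma)hu_\gamma$. Let $(C,d)$ be a bounded above free resolution of a complex $F$, with $d$ written as a matrix. The cocycle $\partial_vd$ describes the first order deformation of $F$ by an infinitesimal translation, or by an infinitesimal flat line bundle. After rescaling the two kinds of derivations, its class is therefore $c_F(v)$. So, for an antisymmetric tensor $\eta=\sum\eta_{ij}v_i\otimes v_j$, the cocycle
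\[
\eta(d,d):=\sum\eta_{ij}\,\partial_{v_i}d\,\partial_{v_j}d
\]
represents $c_F(\eta)$, up to a fixed non-zero constant.

For $\theta\in t(\ew^2V_1\oplus\ew^2V_2)[[t]]$, let $a*b$ be obtained by applying $\exp(\sum\theta_{ij}\partial_{v_i}\otimes\partial_{v_j})$ to $a\otimes b$ and multiplying. This Moyal product on $\kr[[t]]$ is associative and $G^2$-invariant. Take for $(C,d)$ a free resolution of $P$ over $\kr\rtimes G^2$. We construct
\[
\theta=t\xi+t^2\xi_2+\cdots,\qquad d_t=d+td_1+t^2d_2+\cdots
\]
with $d_t$ equivariant and $d_t*d_t=0$. Suppose that $d_t*d_t\equiv t^no$ modulo $t^{n+1}$. By associativity $o$ is an invariant cocycle, so it has a class in $\Ext^2(P,P)$. For $n=1$ this class vanishes because $\xi\in\Theta$. For $n>1$, adding $t^n\xi_n$ to $\theta$ adds $\xi_n(d,d)$ to $o$. Since $c_P$ is surjective, we can choose $\xi_n$ to make the class vanish. In either case a suitable $d_n$ then removes $o$.

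Let $M$ be the cohomology of $(C[[t]],d_t)$, and let $T\subset M$ be its $t$-power torsion. Multiplication by $t$ and reduction $j:M\to H^*(C)$ form an exact couple. Its Bockstein spectral sequence has $E_1=H^*(C)$, equivariant $\kr$-linear differentials, and boundaries $j(\ker t^{r-1})$ on the $r$-th page. By induction on $r$, all cycles and boundaries are coherent submodules of $H^*(C)$.

The boundaries stabilize, because coherent sheaves on $X$ are noetherian. Hence $T=\ker t^s+tT$ for some $s$, and $t^sT$ is $t$-divisible. The cohomology of a complex of $t$-adically complete modules has no non-zero $t$-divisible submodule, so $t^sT=0$. It follows that $E_{s+1}=N/tN$, where $N:=M/T$. Put $F^i:=N^i/tN^i$. Passing to cohomology preserves classes in K-theory, so $\ch(P)=\sum(-1)^i\ch(F^i)$.

Finally, $N^i/t^2N^i$ is a module over $(\kr[t]/t^2,*)$ which is flat over $\CC[t]/t^2$. A free resolution of it, with differential $d'+td''$, reduces to a resolution of $F^i$. The equation $\xi(d',d')+d'd''+d''d'=0$ then shows that $c_{F^i}(\xi)=0$.
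\end{proof}

\begin{cor}\label{cor:eff}
Some non-zero multiple of $\ch(P)$ is the Chern character of a twisted coherent sheaf.
\end{cor}

\begin{proof}
Avoiding countably many proper subspaces, choose $\xi\in\Theta$ such that every rational class killed by $\xi$ is killed by $\Theta$. By \eqref{eq:at}, each $\ch(F^i)$ then induces a real map $\phi$ satisfying \eqref{eq:rho}. So $(\Phi^H)^{-1}\phi$ commutes with $\mathfrak{so}(\Lambda_{1,\CC})$ and is a scalar. Being $G^2$-invariant, $\ch(F^i)$ is determined by $\phi$, and it is therefore a multiple of $\ch(P)$. As $\ch(P)\ne0$, one of these multiples is non-zero.
\end{proof}

\subsection{Proof of Theorems \ref{thm:coh} and \ref{thm:tw} over $\CC$}
Suppose that $f=\sqrt{-1}f_0$ in Proposition \ref{prop:f}. Let $\varepsilon:\Lambda(A_1,B_1)\to\Lambda(A_1,-B_1)$ act by $-1$ on $H^1$ and by $1$ on $H_1$. Then $\varepsilon f_0^{-1}$ is a Hodge isometry. Composing $\Phi$ with the corresponding standard equivalence, we may assume that $A_2=A_1$, $B_2=-B_1$ and $f=\sqrt{-1}\varepsilon$.

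The operator acting by $(-1)^j$ on $H^{2j}$ satisfies \eqref{eq:vw} for this $f$. By Schur's lemma $\Phi^H$ is a non-zero multiple of it. Thus $\ch(P)\in H^{2g}(X)$, and by Corollary \ref{cor:eff} a non-zero multiple of $\ch(P)$ is the class of an effective cycle. But if $h$ is ample, $\ch(P)$ has non-zero intersection numbers of opposite signs with $p_2^*h^g$ and with $p_1^*h\cdot p_2^*h^{g-1}$. Both are products of nef classes, so this is a contradiction.

Hence $f$ is a Hodge isometry. By Theorem \ref{thm:OP} it is induced by an equivalence $\Psi$. By \eqref{eq:Cl}, \eqref{eq:vw} and Schur's lemma, $\Phi^H=\lambda\Psi^H$ on $H^{2*}$. Both maps send $S_1$ onto $S_2$, so $\lambda=\pm1$, and a shift of $\Psi$ corrects the sign. This proves Theorem \ref{thm:coh} over $\CC$. Together with Propositions \ref{prop:partner} and \ref{prop:std}, it gives Theorem \ref{thm:tw}.\qed

\section{Kummer stacks in positive characteristic}\label{sec:p}

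Now let $\mathrm{char}\,k=p>2$. We lift to characteristic zero first single objects, and then suitably normalized equivalences. Afterwards we show that every equivalence can be normalized.

\subsection{Lifting objects}
For $\delta\in\NS(A)_\QQ$ choose $n>0$ with $n\delta$ integral. Let $L_\delta$ be the image of $(n,\varphi_{n\delta}):A\to A\times\widehat A$, and let $d(\delta)$ be the degree of $L_\delta\to A$.

\begin{lem}\label{lem:pure}
Let $E\in\Db(\K(A))$ have rank $r\ne0$, no negative self-extensions and $\dim\Ext^2(E,E)\le\binom g2$. Put $\delta=c_1(E)/r$. Then $\ch(E)=re^\delta$ and $d(\delta)\le r^2$. If all $\tau_a(E)$ vanish, then $d(\delta)\le r^2/4$.
\end{lem}

\begin{proof}
After a twist by a line bundle we may assume that $\delta$ is ample. Let $s=\dim\Ext^1(E,E)$. The versal deformation ring $D$ of the pair $(A,E)$ is a quotient of a power series ring in $g^2+s$ variables over the Witt ring by at most $\binom g2$ equations. So $\dim D\ge1+\binom{g+1}2+s$.

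The polarization $\pm\det E$ extends over $D$. The deformation space of a polarized abelian variety in characteristic $p$ has dimension $\binom{g+1}2$ \cite{NO}, so $\dim D/p\le\binom{g+1}2+s$. Hence $p$ is not nilpotent in $D$, and $(A,E)$ has a projective lift to characteristic zero. The bound on $\Ext^2$ and the integers $\tau_a$ persist on the generic fibre. The order of $\ker(n,\varphi_{n\delta})$ cannot drop under specialization, so $d(\delta)$ cannot increase. It is thus enough to argue over $\CC$.

Put $\kappa=e^{-\delta}\ch(E)=r+\kappa_2+\dots+\kappa_g$. Conjugation by $e^\delta$ preserves $V$, so $\dim(\ew^2V\cdot\kappa)\le\binom g2$ by \eqref{eq:at}. This space contains $H^{0,2}\cdot\kappa$, and so it projects isomorphically onto $H^{0,2}$.

For $a\in H^{0,1}$ and a vector field $v$, the class $av\cdot\kappa$ has no component in $H^{0,2}$, so it vanishes. This forces $\kappa_j=0$ for $0<j<g$. As $g\ge3$, the same reasoning now applies to $vv'\cdot\kappa$ for two vector fields, and gives $\kappa_g=0$. Thus $\ch(E)=re^\delta$.

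In a suitable integral basis, $\delta=\sum(m_i/n_i)\,x_i\wedge y_i$ with the fractions in lowest terms, and $d(\delta)=\prod n_i^2$. Since $re^\delta$ is integral, $r\prod_{i\in I}m_i/n_i\in\ZZ$ for every subset $I$. Taking $I=\{i:q\mid n_i\}$ for each prime $q$ shows that $\prod n_i$ divides $r$. If all $\tau_a(E)$ vanish, then by \eqref{eq:Lef} $\ch(E)$ pairs evenly with $S(A,0)$. In that case $\frac r2e^\delta$ is integral, and we may replace $r$ by $r/2$.
\end{proof}

\subsection{Lifting equivalences}
Until the end of Section \ref{subsec:proofp}, $\Phi:\Db(\K(A_1))\to\Db(\K(A_2))$ is an equivalence with kernel $P$. We put $E_y:=\Phi(\ko_y)$ and $E':=\Phi(\ko)$. These objects have no negative self-extensions, and their $\Ext^2$ has dimension $\binom g2$. We say that $\Phi$ is \emph{normalized} if $\ch(E_y)=2[\pt]$ and $\ch(E')=1$.

\begin{prop}\label{prop:lift}
If $\Phi$ is normalized, then all $\tau_a(P)$ vanish and $\Phi^H=h_*$ for an isomorphism $h:A_1\to A_2$.
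\end{prop}

\begin{proof}
Choose a projective lift $\ka_2$ of $A_2$ over a complete discrete valuation ring $(R,\mathfrak m)$ of characteristic zero.

\emph{Step 1: $E'$ and $E_y$ are unobstructed over $R$.} Let $F$ be an object on a Kummer stack with rank prime to $p$, with $c_1(F)=0$ and with $\dim\Ext^2(F,F)=\binom g2$. The trace $\Ext^2(F,F)\to H^2(\ko)$ is surjective, hence bijective. It sends the obstructions of $F$ to those of $\det F$ \cite{LO2}. The latter vanish: $\det F$ is $2$-torsion and so lifts to all orders, and its lifts are unique because $H^1(\ko)=0$ on the stack. This applies to $E'$. It also applies to the Fourier transform of $E_y$, which has rank $2$, and the Fourier transform is defined over $R$. In particular $E'$ lifts to a complex $\mathcal E'$ on $[\ka_2/G]$.

\emph{Step 2: a formal lift of $A_1$.} Consider simple complexes $F$ on $[\ka_2/G]$ without negative self-extensions and with $\chi(\mathcal E',F)=1$, together with a trivialization of $\det{\bf R}\Hom(\mathcal E',F)$. By \cite[Sect.\ 3]{TV} they have a fine moduli space $\km$, a quasi-separated algebraic space locally of finite type over $R$.

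Let $A_1^\circ=A_1\setminus A_1[2]$. The objects $E_y$, with the identifications ${\bf R}\Hom(E',E_y)={\bf R}\Hom(\ko,\ko_y)=k$, define a morphism $A_1^\circ/G\to\km_k$. It is injective on points and bijective on tangent spaces. By Step 1, $\km$ is smooth over $R$ along its image, so it is an open immersion. Shrinking $\km$, we assume that $\km$ is connected, smooth and of finite type over $R$, with special fibre $A_1^\circ/G$.

Since $g\ge3$, we have $H^1(A_1^\circ/G,T)=H^1(A_1,T)^G=H^1(A_1,T)$. Abelian schemes are unobstructed. By induction on $n$ we therefore find compatible lifts $\ka_{1,n}$ of $A_1$ over $R/\mathfrak m^{n+1}$ with $\ka_{1,n}^\circ/G\cong\km\otimes R/\mathfrak m^{n+1}$.

\emph{Step 3: a formal lift of $P$.} The restriction $P^\circ$ of $P$ over $A_1^\circ/G$ is lifted by the universal complex. Consider the push-forward of ${\bf R}\mathcal Hom(P,P)$ to $\K(A_1)$. Its fibre at $a\in A_1$ computes the self-extensions of the image under $\Phi$ of the sheaf induced from $\ko_a$. So all its fibres lie in non-negative degrees, and its local cohomology at $A_1[2]$ vanishes in degrees less than $g$.

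Consequently $\Ext^2(P,P)\to\Ext^2(P^\circ,P^\circ)$ is injective, and $\Ext^1(P^\circ,P^\circ)=\Ext^1(P,P)=0$. Inductively, $P$ lifts to all orders compatibly with the universal complex.

\emph{Step 4: algebraization.} The special fibre defines a discrete valuation of the function field of $\km$. Its residue field has transcendence degree $g$ over $k$, as one sees on an \'etale chart. Choose $g$ functions of valuation zero with algebraically independent residues, and let $D$ be the sum of their polar divisors. Then $D$ induces a big, hence ample, divisor on $A_1$.

The map $H^i(A_1,\ko)\to H^i(A_1^\circ,\ko)$ is bijective for $i\le1$ and injective for $i=2$. So the pull-backs of $\ko(D)$ extend compatibly from $\ka_{1,n}^\circ$ to $\ka_{1,n}$. By the existence theorem, the $\ka_{1,n}$ come from a projective abelian scheme $\ka_1$, and $P$ lifts to $[\ka_1/G]\times_R[\ka_2/G]$. The lift defines an equivalence, because the cones of the adjunction morphisms vanish on the special fibre.

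Now apply Section \ref{sec:C} to the geometric generic fibre. There the $\tau_a$ of the kernel vanish and $\Phi^H=\Psi^H$ for some $\Psi$. By \eqref{eq:funct}, $\Psi^H$ preserves $1$ and $[\pt]$. The annihilators of these classes in $\Lambda$ are $H_1$ and $H^1$, so by \eqref{eq:Cl} the isometry $f$ preserves both summands. Hence $f$ comes from an isomorphism $h$ of the generic fibres, and $\Psi^H=h_*$. After a finite extension of $R$, $h$ extends to the abelian schemes. The cohomological identities then specialize to $k$.
\end{proof}

\subsection{Normalizing equivalences}
Let $H_1$ be the pull-back to $\K(A_1)$ of a very ample bundle on the coarse space. Intersecting general divisors shows that, for every $F\in\Db(\K(A_1))$, the numerical class of $F\otimes H_1^m$ is a polynomial in $m$ of the form
\begin{equation}\label{eq:poly}
[F\otimes H_1^m]=c\,\rk(F)\,m^g\,[\ko_y]+O(m^{g-1}),\qquad c>0.
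\end{equation}

\begin{prop}\label{prop:norm}
Assume that
\begin{equation}\label{eq:star}
\chi_{A_2}(L,E_y)\ne0\quad\text{for some line bundle $L$ on $\K(A_2)$.}
\end{equation}
Then there is an equivalence $\Psi:\Db(A_1)\to\Db(A_2)$ such that $\Phi^H=\Psi^H|_{H^{2*}}$ and $\ch(\Phi(F))=\ch(\Psi(F))$ for all $F$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:lift} and \eqref{eq:funct}, it suffices to normalize $\Phi$ by composing with standard equivalences. Tensoring with $L^{-1}$ and applying the Fourier transform, we arrange that $r:=\rk(E_y)\ne0$. By \eqref{eq:poly}, after precomposing with a power of $H_1$ we also have $r':=\rk(E')\ne0$.

Lemma \ref{lem:pure} gives $\ch(E_y)=re^\delta$ and $\ch(E')=r'e^{\delta'}$. So $\chi_{A_2}(E_y,E_y)=0$, and \eqref{eq:chi} shows first that all $\tau_a(E_y)$ vanish, and then that
\[
rr'(\delta-\delta')^g/g!=\chi_{A_2}(E',E_y)=2.
\]
The sum map $L_\delta\times L_{\delta'}\to A_2\times\widehat A_2$ is therefore an isogeny of degree
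\[
d(\delta)\,d(\delta')\big((\delta-\delta')^g/g!\big)^2\le\frac{r^2}4\cdot r'^2\cdot\frac4{(rr')^2}=1,
\]
that is, an isomorphism.

By Mukai \cite[Sects.\ 6, 7]{Mu}, in any characteristic, there is a simple semihomogeneous bundle $F$ with $\ch(F)=\rk(F)e^\delta$. Its scheme-theoretic stabilizer is $L_\delta$, and $\Ext^*(F,T_\xi F)=0$ for $\xi\notin L_\delta$. The bundles $T_\xi F$, for $\xi\in L_{\delta'}$, are thus simple and pairwise orthogonal, and their Kodaira--Spencer map is injective. They define an equivalence $\Db(L_{\delta'})\to\Db(A_2)$ by the Bondal--Orlov criterion \cite[Sect.\ 7.1]{Hu}. Indeed, the proof of that criterion uses characteristic zero only to obtain the injectivity of the Kodaira--Spencer map.

Compose $\Phi$ with the inverse of the associated standard equivalence. Now $\ch(E_y)=m[\pt]$ for some integer $m$. As before $\tau_a(E_y)=0$, so $m=2\chi(\ko,E_y)$ is even, and $m\,\rk(E')=2$. After a shift, $m=2$ and $\rk(E')=1$. After tensoring with $(\det E')^{-1}$, Lemma \ref{lem:pure} gives $\ch(E')=1$.
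\end{proof}

Condition \eqref{eq:star} does not follow directly from Lemma \ref{lem:nonzero}, since a numerically non-trivial class can be orthogonal to all line bundles. We will deduce it from a growth estimate.

\begin{lem}\label{lem:growth}
Let $H$ be a very ample line bundle on $A$ and let $F,F'\in\Db(A)$. There is a constant $C$ such that, for every autoequivalence $\Psi$ of $\Db(A)$,
\[
|\chi_A(F',\Psi F)|\le C\sum_{0\le i,j<(g+1)^2}|\chi_A(H^j,\Psi H^i)|.
\]
\end{lem}

\begin{proof}
The kernel $Q$ of an equivalence between abelian $g$-folds is a sheaf up to shift \cite[Prop.\ 3.2]{Or}. By Theorem \ref{thm:OP} it is invariant under a $2g$-dimensional abelian variety of translations and twists, which surjects onto the translations of the source. Hence $Q$ is flat over the source. If $\rk(Q)\ne0$, taking determinants shows that only finitely many pure twists fix $Q$. All translations of the product then occur, and $Q$ is locally free.

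Every line bundle is the image of a skyscraper under an equivalence. The previous paragraph therefore has two consequences. First, $\Psi H^i$ is a non-zero sheaf up to shift. Second, $\Ext^*(H^j,\Psi H^i)$, being a derived fibre of such a kernel, lies in a single degree whenever its Euler characteristic is non-zero.

So the polynomial $j\mapsto\chi_A(H^j,\Psi H^i)$ is non-zero and has at most $g$ roots. Divide the range $0\le j<(g+1)^2$ into $g+1$ blocks of $g+1$ consecutive integers. One block contains no root, and on it $\dim\Ext^*=|\chi_A|$. Any $g+1$ consecutive powers of $H$ generate $\Db(A)$ under shifts, cones and summands \cite[Thm.\ 4]{Or2}. Fix such a construction of $F$ from the first block, and of $F'$ from each block. This bounds $\dim\Ext^*(F',\Psi F)$ as required.
\end{proof}

\subsection{Proof of Theorems \ref{thm:coh} and \ref{thm:main}}\label{subsec:proofp}
By Proposition \ref{prop:norm}, for Theorem \ref{thm:coh} it remains to check \eqref{eq:star}. Consider the autoequivalences
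\[
U_n:=\Phi\circ(-\otimes H_1^n)\circ\Phi^{-1}
\]
of $\Db(\K(A_2))$. For a point $z$ with trivial stabilizer, $\chi_{A_2}(\ko,U_n\ko_z)$ is a polynomial in $n$ with value $2$ at $n=0$. So $U:=U_n$ satisfies \eqref{eq:star} for some $n>0$. Proposition \ref{prop:norm}, applied to $U$, gives an autoequivalence $\Psi$ of $\Db(A_2)$ with $\ch(U^mF)=\ch(\Psi^mF)$ for all $F\in\Db(\K(A_2))$ and $m\ge0$. By \eqref{eq:poly},
\[
\chi_{A_2}(F',\Psi^mF)=c\,n^g\,\rk(\Phi^{-1}F)\,\chi_{A_2}(F',E_y)\,m^g+O(m^{g-1}).
\]
By Lemma \ref{lem:nonzero} we can choose $F$ and $F'$ so that the leading coefficient is non-zero. Let $H$ be a linearized very ample bundle on $A_2$. If \eqref{eq:star} failed for $\Phi$, the same formula would give $\chi_{A_2}(H^j,\Psi^mH^i)=O(m^{g-1})$ for all $i$ and $j$. This contradicts Lemma \ref{lem:growth}, and Theorem \ref{thm:coh} is proved.

In Theorem \ref{thm:main}, (ii) implies (i) by Proposition \ref{prop:std}. The converse follows from Proposition \ref{prop:partner} and Theorem \ref{thm:coh}.\qed

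\subsection{Geometric applications}
We return to an arbitrary algebraically closed field of characteristic different from two.

\begin{cor}
Let $A$ be an abelian variety of dimension at least three.

{\rm(i)} The assignment $A'\mapsto\K(A')$ is a bijection from the isomorphism classes of abelian varieties derived equivalent to $A$ to those of orbifolds derived equivalent to $\K(A)$. In particular the latter are finite in number.

{\rm(ii)} No smooth projective variety is derived equivalent to $\K(A)$. Over $\CC$ this remains true with Brauer classes on both sides.

{\rm(iii)} The groups of autoequivalences of $\Db(\K(A))$ and of $\Db(A)$ have the same image in $\mathrm{GL}(H^{2*}(A))$.
\end{cor}

\begin{proof}
The tangent bundle of $\K(A')$ is a sum of copies of the line bundle defining the cover $A'\to\K(A')$. So $\K(A')$ determines $A'$, and (i) follows from Theorem \ref{thm:main} and the finiteness theorem in \cite[Sect.\ 2]{Or}. Part (ii) holds because Kummer stacks have non-trivial stabilizers. Part (iii) combines Theorem \ref{thm:coh} and Proposition \ref{prop:std}.
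\end{proof}

\end{document}
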